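\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\BB}{\mathcal B}
\newcommand{\LL}{\mathcal L}
\newcommand{\EE}{\mathcal E}
\newcommand{\OO}{\mathcal O}
\newcommand{\oX}{\overline X}
\newcommand{\oY}{\overline Y}
\newcommand{\tG}{\widetilde G}
\newcommand{\tL}{\widetilde\Lambda}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Tr}{Tr}

\swapnumbers
\theoremstyle{plain}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{fact}[subsubsection]{Fact}
\newtheorem*{thm1}{Theorem 1}
\newtheorem*{thm2}{Theorem 2}
\newtheorem*{thm3}{Theorem 3}
\theoremstyle{definition}
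\newtheorem{example}[subsubsection]{Example}
\newtheorem*{exe}{Example}

\title{Galois module structure of compactified\\ Deligne--Lusztig covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For any reductive group over $\F_q$ and any Weyl group element $w$, we compute
the coherent Euler characteristic of the compactified Deligne--Lusztig cover as a
virtual representation of $G^F\times T^{wF}$, together with those of its sheaves of
logarithmic forms. The answer is a trace on the $K$-theory of the flag variety.
When $q\geq \ell(w)+2$, its dimension reduces modulo $p$ to an Euler characteristic
on a Bott--Samelson variety. We deduce that in this range the cover is never
virtually free over its Galois group, unless $w=1$. In dimension greater than one
this was known for two families of surfaces attached to $\GL_3$. An example shows
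that some condition on $q$ is necessary.
\end{abstract}

\tableofcontents

\section{Main results}

Let $k$ be an algebraic closure of $\F_p$. Let $G$ be a connected reductive group
over $k$, and $F$ the Frobenius endomorphism of an $\F_q$-structure on $G$. Fix an
$F$-stable Borel subgroup $B=TU$ with $T$ an $F$-stable maximal torus. We write
$\BB=G/B$ for the flag variety, $W$ for the Weyl group and $\Lambda$ for the
character group of $T$. The roots of $B$ are positive, and $F$ acts on $\Lambda$
by $F\lambda=\lambda\circ F$.

Fix $w\in W$ and a reduced expression $w=s_1\cdots s_r$. Deligne and Lusztig
\cite{DL} attach to it a variety $X$ of dimension $r$, an \'etale cover $Y\to X$
with Galois group $\Gamma:=T^{wF}$, and a smooth projective compactification $\oX$
whose boundary $D=D_1+\dots+D_r$ has normal crossings. Let
\[ \pi:\oY\longrightarrow\oX \]
be the normalization of $\oX$ in $Y$, which was described by Bonnaf\'e and Rouquier
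\cite{BR}. The group $G^F\times\Gamma$ acts on $\oY$. The factor $\Gamma$ is
abelian of order prime to $p$.

The Galois module problem for $\pi$ is to determine the virtual representation
\[ \chi(\oY,\OO_{\oY})=\sum_i(-1)^i[H^i(\oY,\OO_{\oY})], \]
and in particular to decide whether it is \emph{virtually free}, that is, a
multiple of the regular representation of $\Gamma$. For an \'etale cover of
projective varieties, virtual freeness is a theorem of Nakajima \cite{Na}; see
Chinburg \cite{Ch} for the general theory of tame covers. The problem for $\pi$ was
raised by Sathyanarayana \cite{Sa}, who treated $G=\GL_3$, $q=p$ and $w=s_1s_2$.
We compute the class for all $G$, $q$ and $w$, and we answer the freeness question
as soon as $q\geq r+2$.

\subsection{The Euler characteristic}

For a character $\theta:\Gamma\to k^\times$, put
\[
H_\theta(y):=\sum_{i,j}(-1)^i(-y)^j
\bigl[H^i\bigl(\oY,\pi^*\Omega^j_{\oX}(\log D)\bigr)_\theta\bigr].
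\]
The subscript denotes the $\theta$-eigenspace, and the coefficients lie in the
Grothendieck group of finite-dimensional $kG^F$-modules. Thus
$\chi(\oY,\OO_{\oY})=\sum_\theta H_\theta(0)\otimes\theta$, and virtual freeness
means that $\dim H_\theta(0)$ does not depend on $\theta$.

Choose an extension $\tG$ of $G$ by a central torus, defined over $\F_q$ and with
simply connected derived group. We take $\tG=G$ whenever this is possible. By
Lang's theorem $\tG^F\to G^F$ is onto, so no information is lost by inflating
representations to $\tG^F$. Let $\tL\supset\Lambda$ be the character group of the
preimage of $T$. We identify $K^{\tG}(\BB)$ with $\Z[\tL]$ by sending $e^\lambda$
to the line bundle $\LL_\lambda$ whose sections satisfy $f(gb)=\lambda(b)f(g)$.
This ring has bases $(f_v)_{v\in W}$ and $(f_v^*)_{v\in W}$ over the
representation ring $R(\tG)$ which are dual for the pairing
$(a,b)\mapsto\chi(\BB,ab)$, \emph{cf.}~\ref{steinberg}.

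For a simple root $\alpha$ with reflection $s$, and for $n\in\Z$, define a
$\Z[y]$-linear operator on $\Z[\tL][y]$ by
\[
T_{s,n}(e^\lambda):=
\frac{(1-y)\,e^{\lambda+n\alpha}+(y-e^{-\alpha})\,e^{s\lambda}}{1-e^{-\alpha}} .
\]
Let $\alpha_i$ be the simple root of $s_i$, let
$\beta_i:=s_1\cdots s_{i-1}(\alpha_i)$, and let $A:=Fw^{-1}-1$, an automorphism of
$\Lambda_\Q$. For $\mu\in\Lambda$ we set
\[
a_i(\mu):=\la A^{-1}\mu,\beta_i^\vee\ra\in\Q,\qquad
n_i(\mu):=\lfloor a_i(\mu)\rfloor,
\]
\[
\Phi_\mu(\xi):=T_{s_r,n_r(\mu)}\cdots T_{s_1,n_1(\mu)}(e^\mu\xi).
\]

\begin{thm1}
Let $\theta$ be a character of $\Gamma$, and let $\mu\in\Lambda$ restrict to
$\theta$. Then
\[
H_\theta(y)=\sum_{v\in W}\chi\bigl(\BB,\ f_v^*\cdot F(\Phi_\mu f_v)\bigr)\big|_{\tG^F}.
\]
Its dimension is the trace of $F\circ\Phi_\mu$ on $K(\BB)[y]$, where $K(\BB)$ is
the ordinary Grothendieck group of $\BB$.
\end{thm1}

Every $\theta$ is the restriction of some $\mu$, and each term on the right is
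given by Weyl's character formula. The theorem therefore determines all the
Lefschetz numbers of $G^F\times\Gamma$ on $\OO_{\oY}$. It compares with earlier
work as follows.
\begin{itemize}
\item For the two surfaces of type $A_2$ and ${}^2A_2$ mentioned above,
\cite{Sa} computes the Lefschetz number of a generator of the stabilizer in
$\Gamma$ of a component. The method is to resolve the singularities of $\oY$ and
apply the Lefschetz--Riemann--Roch formula. We work on $\oX$ and need no
resolution. For the Drinfeld curve, much finer information is available,
\emph{cf.}~\cite{LK}.
\item The class of the closure of $X$ in $\BB$ was computed by Kim \cite{Ki} in
homology and by Hudson and Peters \cite{HP} in $K$-theory. Like them, we intersect
with the graph of Frobenius. What is added here is the cover, with its
ramification along $D$, and the action of $G^F$.
\item For $n=0$ the operators $T_{s,n}$ are Demazure--Lusztig operators, and at
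$y=0$ they become those of Demazure \cite{De}. Their link with logarithmic forms on
Bott--Samelson varieties is known from motivic Chern classes \cite{AMSS}.
\item At $y=1$ one has $T_{s,n}=s$. The formula then takes the shape of Jantzen's
formula \cite{Ja} for the reduction modulo $p$ of a Deligne--Lusztig character.
\end{itemize}

\subsection{Modulo $p$, and virtual freeness}

Let $\varepsilon:\Z[\tL][y]\to\Z[y]$ send each $e^\lambda$ to $1$. Consider the
following hypothesis, in which $\GL_n$ may have its split or its unitary form:
\[
(\mathrm H)\qquad q\geq r+2,\quad\text{or else}\quad G=\GL_n\ \text{ and }\ q\geq n .
\]

\begin{thm2}
Assume $(\mathrm H)$. For $\theta$ and $\mu$ as in Theorem 1,
\[ \dim H_\theta(y)\equiv\varepsilon(\Phi_\mu(1))\pmod p. \]
In particular $\chi(\oX,\OO_{\oX})\equiv 1\pmod p$.
\end{thm2}

The right-hand side is an Euler characteristic on the Bott--Samelson variety of the
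word $(s_1,\dots,s_r)$. At $y=0$ it vanishes modulo $p$ when the relevant line
bundle has degree $-1$ modulo $q$ on the fibres of one $\PP^1$-fibration. This is
the main step towards the following result.

\begin{thm3}
Assume $(\mathrm H)$ and $w\neq1$. Then $\chi(\oY,\OO_{\oY})$ is not virtually
free. Consequently, the cohomology complex of $\OO_{\oY}$ is not quasi-isomorphic
to a bounded complex of free $k\Gamma$-modules of finite rank.
\end{thm3}

We comment on the scope of this statement.
\begin{itemize}
\item The bound $q\geq r+2$ involves only the dimension. It does not depend on the
rank, the isogeny class or the rational form of $G$. For instance, it covers every
Deligne--Lusztig surface with $q\geq4$.
\item The non-freeness results of \cite{Sa} for odd $p$ are the case $n=3$, $q=p$,
$w=s_1s_2$. That paper also treats $p=2$, which is outside $(\mathrm H)$.
\item Under the same assumptions, the cohomology complex of $\OO_{\oY}$ is not
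perfect over $kG^F$. Indeed, by Theorem 2 its summand for $\theta=1$ has Euler
characteristic prime to $p$.
\item We do not classify the virtually free covers with $q\leq r+1$. Theorem 1
decides any given case by a finite computation, and the next example, treated in
\ref{counter}, shows that Theorem 3 does not extend to all $q$.
\end{itemize}

\begin{exe}
Take $q=2$ and $G^F=\mathrm{PGU}_3(2)\times\SL_2(2)$, and let $w$ be the product of
one simple reflection in each factor. Then $\pi$ is ramified, but
$\chi(\oY,\OO_{\oY})$ is zero as a virtual representation of $\Gamma$.
\end{exe}

\emph{Plan.} Section 2 identifies the eigensheaves of $\pi_*\OO_{\oY}$ and proves
Theorem 1. Section 3 contains the proofs of Theorems 2 and 3 and the examples. The
facts about the $K$-theory of $\BB$ are collected in Appendix A. The choice of a
suitable weight, which is a question about root data, is made in Appendix B.

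\section{The Euler characteristic as a trace}

\subsection{Eigensheaves and logarithmic forms}

\subsubsection{The varieties}\label{varieties}
Let $P_i\supset B$ be the minimal parabolic subgroup attached to $s_i$. Put
\[
Z:=\{(x_0,\dots,x_r)\in\BB^{r+1}:\ x_{i-1}\text{ and }x_i
\text{ have the same image in }G/P_i\},
\]
with projections $\pr_i:Z\to\BB$ and divisors $E_i:=\{x_{i-1}=x_i\}$. Forgetting
$x_0$, then $x_1$, and so on, writes $\pr_r$ as a tower of $\PP^1$-bundles. The
divisor $E_i$ comes from a section of the $i$-th one. By definition,
\[
\oX=\{x\in Z:\ x_r=F(x_0)\},\qquad D_i=E_i\cap\oX,\qquad X=\oX\setminus D .
\]
The map $\pr_r$ is smooth on $Z$ and on every intersection of the $E_i$, and
$dF=0$. Hence $(\pr_0,\pr_r)$ is transversal to the graph of $F$ on each of these
varieties.

Choose representatives $\dot s_i\in N_G(T)$. The variety
\[
\dot Z:=\{(g_0U,\dots,g_rU):\ g_{i-1}^{-1}g_i\in U\dot s_iU\}
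\]
is a $T$-torsor over $Z\setminus\bigcup E_i$, where $t\in T$ multiplies $g_i$ on
the right by $s_i\cdots s_1(t)$. The cover $Y\subset\dot Z$ is given by
$g_rU=F(g_0)U$. It is a reduction of $\dot Z|_X$ to the subgroup $\Gamma$.

The group $\Gamma$ is the kernel of the Lang isogeny $t\mapsto wF(t)\,t^{-1}$,
which induces $A$ on $\Lambda$. Its character group is therefore
$\Lambda/A\Lambda$. We denote by $\EE_\theta\subset\pi_*\OO_{\oY}$ the sheaf of
functions satisfying $f(zt)=\theta(t)f(z)$ for $t\in\Gamma$.

The next lemma goes back to \cite[\S9]{DL}. We recall its proof to fix the signs.

\begin{lemma}\label{psi}
For $\lambda\in\Lambda$, the torsor $\dot Z$ gives a $G$-equivariant isomorphism
\[
\pr_i^*\LL_{s_i\lambda}\simeq
(\pr_{i-1}^*\LL_\lambda)\bigl(-\la\lambda,\alpha_i^\vee\ra E_i\bigr).
\]
The same holds for $\tG$ and $\lambda\in\tL$.
\end{lemma}

\begin{proof}
We may work on $\BB\times_{G/P_i}\BB$, where $E_i$ is the diagonal. Away from
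$E_i$, both $\pr_i^*\LL_{s_i\lambda}$ and $\pr_{i-1}^*\LL_\lambda$ are the sheaf of
functions $f(gU,g'U)$, defined for $g^{-1}g'\in U\dot s_iU$, such that
$f(gtU,g's_i(t)U)=\lambda(t)f(gU,g'U)$. This identification is equivariant. To find
its order along $E_i$, restrict to a fibre of $\pr_{i-1}$. This fibre is a
projective line meeting $E_i$ transversally in one point, and on it the two bundles
have degrees $-\la\lambda,\alpha_i^\vee\ra$ and $0$.
\end{proof}

We now apply the usual description of eigensheaves of an abelian cover,
\emph{cf.}~\cite[\S3]{EV}.

\begin{prop}\label{eigen}
If $\mu\in\Lambda$ restricts to $\theta$, there is a $G^F$-equivariant isomorphism
\[ \EE_\theta\simeq(\pr_0^*\LL_\mu)\Bigl(\sum_i n_i(\mu)D_i\Bigr). \]
In $\mathrm{Pic}(\oX)_\Q$, the class of $\EE_\theta$ is
$-\sum_i\bigl(a_i(\mu)-n_i(\mu)\bigr)D_i$.
\end{prop}

\begin{proof}
Restricting functions from $\dot Z|_X$ to $Y$ identifies $\pr_0^*\LL_\mu|_X$ with
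$\EE_\theta|_X$. These identifications are equivariant and multiplicative in $\mu$.

Let $\lambda\in\Lambda$. Applying \ref{psi} successively for $i=1,\dots,r$ gives
\[
\pr_r^*\LL_{w^{-1}\lambda}\simeq
(\pr_0^*\LL_\lambda)\Bigl(-\sum_i\la\lambda,\beta_i^\vee\ra E_i\Bigr).
\]
On $\oX$ the left-hand side is $\pr_0^*\LL_{Fw^{-1}\lambda}$. We obtain
\begin{equation}\label{Alambda}
\pr_0^*\LL_{A\lambda}\simeq\OO_{\oX}\Bigl(-\sum_i\la\lambda,\beta_i^\vee\ra D_i\Bigr).
\end{equation}
Over $X$, every isomorphism just used preserves the values of sections at points of
$Y$. So (\ref{Alambda}) extends the above identification for the weight $A\lambda$,
which is trivial on $\Gamma$.

Put $m=|\Gamma|$ and write $m\mu=A\lambda$. Let $f_0$ be a local generator of
$\pr_0^*\LL_\mu$ on $\oX$. By (\ref{Alambda}), the rational function $f_0^m$ has
divisor $m\sum a_i(\mu)D_i$. Let $h$ be a rational function on $\oX$. Since $\oX$
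is normal, $hf_0$ is integral over $\OO_{\oX}$ if and only if $(hf_0)^m$ is
regular. This means $\mathrm{div}(h)+\sum a_i(\mu)D_i\geq0$, or equivalently
$\mathrm{div}(h)+\sum n_i(\mu)D_i\geq0$. The first assertion follows, and the
second is then a consequence of (\ref{Alambda}).
\end{proof}

\begin{lemma}\label{logforms}
The bundle $\Omega^1_{\oX}(\log D)$ has a $G^F$-stable filtration whose graded
pieces are the line bundles $(\pr_{i-1}^*\LL_{-\alpha_i})(D_i)$, for
$1\leq i\leq r$.
\end{lemma}

\begin{proof}
Put $E=\sum E_i$. By transversality, $\Omega^1_Z(\log E)|_{\oX}$ surjects onto
$\Omega^1_{\oX}(\log D)$. This map kills $\pr_r^*\Omega^1_\BB$, because
$\pr_r=F\circ\pr_0$ on $\oX$. Comparing ranks, we see that $\Omega^1_{\oX}(\log D)$
is the restriction of the relative logarithmic cotangent bundle of $\pr_r$. The
tower of \ref{varieties} gives the filtration, since its $i$-th stage has relative
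cotangent bundle $\pr_{i-1}^*\LL_{-\alpha_i}$.
\end{proof}

\subsection{Intersecting with the graph of Frobenius}

\subsubsection{One step of the tower}\label{onestep}
Let $s$ be a simple reflection, with root $\alpha$ and parabolic subgroup $P$. Let
$p_1,p_2$ be the projections of $\BB\times_{G/P}\BB$, and $E$ its diagonal. The
cohomology of line bundles on $\PP^1$ gives Demazure's formula
\[
p_{2*}p_1^*e^\lambda=\frac{e^\lambda-e^{s\lambda-\alpha}}{1-e^{-\alpha}} .
\]
Choose $\omega\in\tL$ with $\la\omega,\alpha^\vee\ra=1$. By \ref{psi} we have
$\OO(E)\simeq p_1^*\LL_\omega\otimes p_2^*\LL_{-s\omega}$. The projection formula
then yields
\[
\partial_{s,n}(e^\lambda):=p_{2*}\bigl(p_1^*e^\lambda\cdot[\OO(nE)]\bigr)
=\frac{e^{\lambda+n\alpha}-e^{s\lambda-\alpha}}{1-e^{-\alpha}} .
\]
Comparing with the definition of $T_{s,n}$, we find
\begin{equation}\label{Tpartial}
T_{s,n}(\xi)=\partial_{s,n}(\xi)-y\,\partial_{s,n+1}(e^{-\alpha}\xi).
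\end{equation}
In particular $T_{s,n}$ is defined by a correspondence. It is therefore
$R(\tG)$-linear, and it also acts on $K(\BB)[y]$.

\subsubsection{Proof of Theorem 1}
Consider the following class in $K^{\tG}(Z)[y]$:
\[
M:=\pr_0^*e^\mu\cdot\prod_{i=1}^r[\OO(n_i(\mu)E_i)]\cdot
\Bigl(1-y\,\pr_{i-1}^*e^{-\alpha_i}\cdot[\OO(E_i)]\Bigr).
\]
By \ref{eigen} and \ref{logforms}, its restriction to $\oX$ is
$\sum_j(-y)^j[\EE_\theta\otimes\Omega^j_{\oX}(\log D)]$ in $K^{\tG^F}(\oX)[y]$.
Since $\pi$ is finite, we get $H_\theta(y)=\chi(\oX,M|_{\oX})$.

Put $\kappa:=(\pr_0,\pr_r)_*M\in K^{\tG}(\BB\times\BB)[y]$. The operator with
kernel $\kappa$ is $\xi\mapsto\pr_{r*}(M\cdot\pr_0^*\xi)$. Push forward one stage
of the tower at a time, using flat base change and (\ref{Tpartial}). This shows
that the operator is $\Phi_\mu$. By Lemma \ref{kunneth},
\begin{equation}\label{kappa}
\kappa=\sum_{v\in W}f_v^*\boxtimes\Phi_\mu(f_v).
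\end{equation}

The map $\gamma=(\mathrm{id},F):\BB\to\BB\times\BB$ is $\tG^F$-equivariant, and
$\oX$ is the transversal fibre product of $\gamma$ and $(\pr_0,\pr_r)$. Base change
gives
\[
H_\theta(y)=\chi(\BB,\gamma^*\kappa)
=\sum_v\chi\bigl(\BB,f_v^*\cdot F^*\Phi_\mu(f_v)\bigr).
\]
As $F^*\LL_\lambda\simeq\LL_{F\lambda}$ equivariantly for $\tG^F$, this is the
first assertion. By \ref{kunneth}, the images of the $f_v$ and of the $f_v^*$ are
dual $\Z$-bases of $K(\BB)$. The dimension of the last sum is therefore
$\Tr(F\circ\Phi_\mu)$. \qed

\section{Reduction modulo $p$}

\subsection{The congruence}

Let $I$ be the kernel of $\varepsilon$ on $\F_p[\tL]$, with the convention
$I^j=\F_p[\tL]$ for $j\leq0$. The image $\bar I$ of $I$ in
$\bar K:=K(\BB)\otimes\F_p$ is the ideal of classes of rank zero, by \ref{kunneth}.
It is nilpotent. We write $F=q\tau$ on $\tL$, where $\tau$ is an automorphism of
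finite order of the based root datum.

\begin{lemma}\label{filtration}
For every $j$, we have $F(I^j)\subset I^{qj}$ and
$\Phi_\mu(I^j)\subset I^{j-r}[y]$.
\end{lemma}

\begin{proof}
The map $F$ is a ring homomorphism, and in characteristic $p$ it sends
$e^\lambda-1$ to $(e^{\tau\lambda}-1)^q$. This proves the first inclusion.

For the second, put $\delta_s(\xi)=(\xi-s\xi)/(1-e^{-\alpha})$. The rule
$\delta_s(ab)=\delta_s(a)b+s(a)\delta_s(b)$ shows that
$\delta_s(I^j)\subset I^{j-1}$. Moreover
\[
\partial_{s,n}(\xi)=e^{-\alpha}\delta_s(\xi)
+\frac{e^{n\alpha}-e^{-\alpha}}{1-e^{-\alpha}}\,\xi ,
\]
and the fraction lies in $\Z[\tL]$. By (\ref{Tpartial}), each of the $r$ operators
$T_{s_i,n_i(\mu)}$ lowers the $I$-adic filtration by at most one.
\end{proof}

\subsubsection{The case of $\GL_n$}\label{GLn}
Suppose that $G=\GL_n$ and $q\geq n$. Let $L_1,\dots,L_n\in K(\BB)$ be the classes
attached to the standard basis of $\Lambda$. They are the graded pieces of a
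filtration of a trivial bundle, so $\prod_i(t-L_i)=(t-1)^n$ in $K(\BB)[t]$. Hence
$(L_i-1)^n=0$, and $L_i^q=1$ in $\bar K$. It follows that $e^{q\lambda}=1$ in
$\bar K$ for every $\lambda$. In particular $F(\bar I)=0$.

\subsubsection{Proof of Theorem 2}
By Theorem 1, the reduction of $\dim H_\theta(y)$ is the trace of $\Phi_\mu\circ F$
on $\bar K[y]$. We claim that this operator sends $\bar I^j[y]$ into
$\bar I^{j+1}[y]$ for all $j\geq1$. If $q\geq r+2$, this follows from
\ref{filtration}, because $qj-r\geq j+1$. In the other case of $(\mathrm H)$ it
follows from \ref{GLn}.

The submodules $\bar I^j[y]$ form a finite filtration with free graded pieces over
$\F_p[y]$. So the trace can be computed on $(\bar K/\bar I)[y]=\F_p[y]$, where the
operator is multiplication by $\varepsilon(\Phi_\mu(1))$.

For $\theta=1$, take $\mu=0$. Then all $n_i(\mu)$ vanish and $T_{s,0}(1)=1$, so
$\Phi_0(1)=1$. This gives the last assertion. \qed

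\subsection{Virtual freeness}

From now on we set $y=0$, so that $T_{s,n}=\partial_{s,n}$. We assume $r\geq1$, and
we abbreviate $s=s_1$, $\alpha=\alpha_1$ and $\phi=\tau w^{-1}$. Thus $A=q\phi-1$.
The word being reduced, $w^{-1}\alpha$ is a negative root, and hence so is
$\phi\alpha$. For $\mu\in\Lambda$ put
\[ d(\mu):=\la\mu,\alpha^\vee\ra+n_1(\mu). \]

\begin{lemma}\label{minusone}
Assume $(\mathrm H)$. If $\mu$ restricts to $\theta$ and $d(\mu)\equiv-1\pmod q$,
then $p$ divides $\dim H_\theta(0)$.
\end{lemma}

\begin{proof}
Write $d(\mu)=-1+qm$ and $n_i=n_i(\mu)$. Put $\mu'=\mu-qm\omega$, with $\omega$ as
in \ref{onestep}. Then $\mu'+n_1\alpha=s\mu'-\alpha$, so
$\partial_{s,n_1}(e^{\mu'})=0$. Consequently
\[
\Phi_\mu(1)=\Phi_\mu(1-e^{-qm\omega}).
\]
Modulo $p$, the element $1-e^{-qm\omega}$ lies in $I^q$. If $q\geq r+2$, Lemma
\ref{filtration} shows that its image under $\Phi_\mu$ lies in $I$. In the other
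case of $(\mathrm H)$, the element is zero in $\bar K$ by \ref{GLn}. In both cases
$\varepsilon(\Phi_\mu(1))\equiv0$, and Theorem 2 applies.
\end{proof}

\subsubsection{Proof of Theorem 3}
We must find $\theta$ such that $\dim H_\theta(0)\neq\dim H_1(0)$.

\emph{First case: $q\geq4$, or $G=\GL_n$.} By Theorem 2,
$\dim H_1(0)\equiv1\pmod p$. If some $\mu$ satisfies $d(\mu)\equiv-1\pmod q$, we
conclude by \ref{minusone}. Otherwise, Proposition \ref{weight} says that $p$ is
odd and $\phi\alpha=-\alpha$. Take $\mu=-\alpha$. Then
\[ a_i(\mu)=\frac{\la\alpha,\beta_i^\vee\ra}{q+1} \]
has absolute value less than $1$. So $n_i(\mu)\in\{0,-1\}$ for all $i$, and
$n_1(\mu)=0$. Now
\[
\partial_{s,0}(e^{-\alpha})=-1,\qquad \partial_{s_i,0}(1)=1,\qquad
\partial_{s_i,-1}(1)=0 .
\]
Hence $\Phi_\mu(1)$ is $0$ or $-1$. As $p$ is odd, Theorem 2 gives
$\dim H_\theta(0)\not\equiv1\pmod p$.

\emph{Second case: $q=3$ and $r=1$.} This is the only other possibility allowed by
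$(\mathrm H)$. Take $\mu=\phi\alpha$. Then
\[ a_1(\mu)=\frac13\sum_{j\geq0}3^{-j}\la\phi^{-j}\alpha,\alpha^\vee\ra . \]
The roots $\phi^{-j}\alpha$ have the same length as $\alpha$ for any inner product
invariant under $W$ and $\tau$. So all the pairings lie in $[-2,2]$. The one for
$j=0$ equals $2$, and the one for $j=1$ is less than $2$ because
$\phi\alpha\neq\alpha$. Therefore $1/3\leq a_1(\mu)<1$. Here $\oX$ is a curve and
$D_1=\BB^F$ is not empty. By \ref{eigen} and Riemann--Roch,
\[ \dim H_\theta(0)-\dim H_1(0)=-a_1(\mu)\deg D_1\neq0 . \]
This completes the proof. \qed

\subsection{Two examples}

\begin{example}
Let $G=\SL_2$ and $w=s$, and let $\omega$ be the fundamental weight. The characters
of $\Gamma$ are the restrictions of $\mu=-j\omega$ for $0\leq j\leq q$. One has
$a_1(\mu)=j/(q+1)$, so $\EE_\theta=\OO(-j)$ on $\oX=\PP^1$. On $K(\PP^1)[y]$,
\[
F\Phi_\mu(\xi)=\chi(\xi(-j))\,[\OO]-y\,\chi(\xi(-j-1))\,[\OO(q)] .
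\]
The trace is $(1-j)-y(q-j)$. This agrees with the direct computation, since
$\Omega^1(\log D)=\OO(q-1)$.
\end{example}

\begin{example}\label{counter}
Let $q=2$, let $G=\mathrm{PGL}_3$ with its unitary form, and let $w$ be the
reflection in one of the two simple roots $\alpha,\alpha'$, say $\alpha$. Then
$\oX$ is the Hermitian plane curve of degree $q+1=3$, which has genus $1$. The
lattice $\Lambda$ has basis $\alpha,\alpha'$, and
\[ A\alpha=-\alpha-2\alpha',\qquad A\alpha'=2\alpha+\alpha' . \]
From $a_1(A\alpha)=2$ and $a_1(A\alpha')=-1$ we get $a_1(\alpha)=0$ and
$a_1(\alpha')=-1$. So $a_1$ is integral on $\Lambda$. By \ref{eigen}, every
$\EE_\theta$ has degree zero, hence Euler characteristic zero. Theorems 2 and 3
thus both fail in this case, where $q=r+1$.

Now take the product with the previous example for $q=2$. The resulting cover is
ramified. By the K\"unneth formula, all its eigensheaves still have Euler
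characteristic zero.
\end{example}

\appendix

\section{The $K$-theory of the flag variety}

\subsection{Dual bases and kernels}

\begin{fact}[{\cite{St}, \cite[Prop.~1.6 and its proof]{KL}}]\label{steinberg}
The ring $\Z[\tL]$ is free of rank $|W|$ over $R(\tG)=\Z[\tL]^W$, and the pairing
$(a,b)\mapsto\chi(\BB,ab)$ with values in $R(\tG)$ is perfect.
\end{fact}

The pairing is given by Weyl's character formula. So this is a statement about the
root datum, and it holds in every characteristic. The following consequence is also
well known; we include a proof valid over $k$. For
$\kappa\in K^{\tG}(\BB\times\BB)$, write
$\Psi_\kappa(\xi)=p_{2*}(\kappa\cdot p_1^*\xi)$.

\begin{lemma}\label{kunneth}
One has $\kappa=\sum_v f_v^*\boxtimes\Psi_\kappa(f_v)$. The images of the $f_v$ and
of the $f_v^*$ in $K(\BB)$ are dual $\Z$-bases. In particular $\Z[\tL]\to K(\BB)$
is onto.
\end{lemma}

\begin{proof}
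The two sides of the formula define the same operator, so it suffices to show that
$\kappa\mapsto\Psi_\kappa$ is injective. For each $u\in W$, choose a reduced word
and let $\kappa_u$ be the direct image of the structure sheaf of the corresponding
variety $Z$. It is supported on the closure of the $\tG$-orbit indexed by $u$, and
it restricts to $1$ on that orbit. The equivariant Grothendieck group of each orbit
is $\Z[\tL]$, by pullback along $p_2$. The localization sequence then shows that
the $\kappa_u$ generate $K^{\tG}(\BB\times\BB)$ as a module over $p_2^*\Z[\tL]$.

The operator $\Psi_{\kappa_u}$ is a product of the operators $\partial_{s,0}$ along
a reduced word. Over the fraction field of $\Z[\tL]$, it is a nonzero multiple of
$u^{-1}$ plus a combination of shorter elements of $W$. Distinct field
automorphisms are linearly independent, so the $\Psi_{\kappa_u}$ are linearly
independent over $\Z[\tL]$. This proves injectivity.

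Apply the formula to the diagonal and forget the group action. We obtain
$\xi=\sum_v\chi(\BB,\xi f_v^*)f_v$ for every $\xi\in K(\BB)$, and the same with
$f_v$ and $f_v^*$ exchanged. Since $\chi(\BB,f_uf_v^*)=\delta_{uv}$, the remaining
assertions follow.
\end{proof}

\section{Weights of degree $-1$}

\subsection{A dichotomy}

We keep the notation $\alpha$, $\phi$ and $d(\mu)$ of Section 3.2.

\begin{lemma}\label{span}
Suppose that $q\geq4$ or $G=\GL_n$. Then the kernel of $\alpha^\vee$ in
$\Lambda_\Q$ is spanned by elements $\mu\in\Lambda$ such that
$|\la\mu,\beta^\vee\ra|\leq q-1$ for every root $\beta$.
\end{lemma}

\begin{proof}
For $\GL_n$, write $\alpha=e_i-e_{i+1}$. Take $e_i+e_{i+1}$ and the $e_j$ with
$j\neq i,i+1$. Their pairings with coroots lie in $[-1,1]$.

In general, start with the $W$-invariant characters and the roots orthogonal to
$\alpha$. Their pairings with coroots lie in $[-3,3]$. In an irreducible root
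system of rank $m$ and not of type $A$, the roots orthogonal to a given root have
rank $m-1$. This is clear in coordinates for types $B$, $C$ and $D$. For $G_2$,
$F_4$, $E_6$, $E_7$ and $E_8$, the orthogonal system has type $A_1$, $B_3$ or
$C_3$, $A_5$, $D_6$ and $E_7$ respectively. Our elements therefore span the kernel,
unless the component of $\alpha$ has type $A_m$ with $m\geq2$. In that case, write
$\alpha=e_1-e_2$ in suitable coordinates and add the element $e_1+e_2-2e_3$ of the
root lattice. Its pairings with coroots also lie in $[-3,3]$.
\end{proof}

\begin{prop}\label{weight}
Suppose that $q\geq4$ or $G=\GL_n$. Then at least one of the following holds.
\begin{enumerate}
\item[i)] There is $\mu\in\Lambda$ such that $d(\mu)\equiv-1\pmod q$.
\item[ii)] The prime $p$ is odd and $\phi\alpha=-\alpha$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $1+A^{-1}=(1-q^{-1}\phi^{-1})^{-1}$, we have $d(\mu)=\lfloor b(\mu)\rfloor$
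for the linear form
\[
b(\mu):=\sum_{j\geq0}q^{-j}\la\phi^{-j}\mu,\alpha^\vee\ra .
\]
Let $\mu$ be one of the elements provided by \ref{span}. The term $j=0$ vanishes,
so $|b(\mu)|\leq(q-1)\sum_{j\geq1}q^{-j}=1$. If $b(\mu)\neq0$, then one of $\pm\mu$
satisfies $-1\leq b<0$, and i) holds.

We may thus assume that $b$ vanishes on the kernel of $\alpha^\vee$, so that
$b=c\,\alpha^\vee$ for some $c\in\Q$. The identity
$b=\alpha^\vee+q^{-1}\,b\circ\phi^{-1}$ shows that $c\neq0$, and that the coroot
$(\phi\alpha)^\vee=\alpha^\vee\circ\phi^{-1}$ is proportional to $\alpha^\vee$. As
$\phi\alpha$ is negative, we get $\phi\alpha=-\alpha$. If $p$ is odd, this is ii).
If $p=2$, take $\mu=-\frac{q+2}{2}\,\alpha\in\Lambda$. Then
\[
d(\mu)=-(q+2)+\Bigl\lfloor\frac{q+2}{q+1}\Bigr\rfloor=-q-1,
\]
and i) holds.
\end{proof}

\end{document}
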